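# Hodge–Witt polygons and the index of Verschiebung

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang proved that the Hodge polygon of the generic fibre of a smooth proper formal scheme over $\mathcal O_C$ lies on or above the Hodge–Witt polygon of the special fibre. He also proved that Hodge–Witt polygons move down under specialization in characteristic $p$. We give simpler proofs of both theorems. The Hodge–Witt polygon is determined by the index of a Verschiebung operator on truncated de Rham–Witt cohomology. The mixed-characteristic theorem then follows from one truncation and one Euler characteristic, with no asymptotic estimate. The same argument gives stronger inequalities of Morse type.

## 1. Introduction

Let $X$ be smooth and proper over a perfect field $k$ of characteristic $p$. Put $W=W(k)$, with Frobenius $\sigma$. Let $m^n_\lambda$ be the multiplicity of the slope $\lambda$ in $H^n_{\rm cris}(X/W)[1/p]$, and let $T^{i,j}$ be the domino numbers, recalled in §2. Ekedahl's Hodge–Witt numbers are
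$$h_W^{i,j}=\sum_\lambda \max(0,1-|\lambda-i|)\,m^{i+j}_\lambda+T^{i,j}-2T^{i-1,j+1}+T^{i-2,j+2}.$$
For $a\in\mathbb Z$, and for a smooth proper space $Y$ with Hodge numbers $h^{i,j}=\dim H^j(Y,\Omega^i)$, put
$$w_a^n(X)=\sum_{i<a}(a-i)\,h_W^{i,n-i},\qquad s_a^n(Y)=\sum_{i<a}(a-i)\,h^{i,n-i}.$$
As in [Y], the Hodge–Witt and Hodge polygons are the graphs of
$$\mathrm{HW}_n(u)=\sup_{a\in\mathbb Z}(au-w_a^n),\qquad \mathrm{Hdg}_n(u)=\sup_{a\in\mathbb Z}(au-s_a^n)$$
on $[0,b_n]$, where $b_n$ is the Betti number. This definition allows negative Hodge–Witt numbers.

The function $x\mapsto\max(a-x,0)$ is affine between consecutive integers, and the domino terms telescope. Hence
$$w_a^n=\sum_{\lambda<a}(a-\lambda)\,m^n_\lambda+T^{a-1,\,n-a+1}.\tag{1}$$

**Theorem A.** *Let $C$ be a complete algebraically closed non-archimedean extension of $\mathbb Q_p$ with residue field $k$. Let $\mathfrak X$ be a smooth proper $p$-adic formal scheme over $\mathcal O_C$, with generic fibre $X_\eta$ and special fibre $X_k$. For every $n$,*
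$$\mathrm{Hdg}_n(X_\eta)\ge \mathrm{HW}_n(X_k),$$
*and the two polygons have the same endpoints. More precisely, for all $a$ and $n$,*
$$\sum_{q\le n}(-1)^{n-q}\bigl(w_a^q(X_k)-s_a^q(X_\eta)\bigr)\ \ge\ 0.\tag{2}$$

**Theorem B.** *Let $X\to S$ be smooth and proper, with $S$ a connected $\mathbb F_p$-scheme. For every function $P:[0,b_n]\to\mathbb R$, the set*
$$\{x\in S:\mathrm{HW}_n(X_{\bar x})\le P\}$$
*is closed, and is locally the zero set of a finitely generated ideal.*

### Previous work

Crew [Cr] proved that $T^{0,2}$ is semicontinuous in families of surfaces. Ekedahl [Ek] showed that the Hodge–Witt polygon of a variety in characteristic $p$ lies between its Hodge and Newton polygons. Theorem A without (2), and Theorem B, are Yang's Theorems 1.2 and 1.1 [Y]. I know of no other proofs. Yang's third theorem, an upper bound under torsion-freeness hypotheses, has a separate proof and is not treated here.

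Yang forms the quotients of prismatic cohomology by the $r$-Nygaard filtrations of Andriopoulos [An], for all $r$. He determines the asymptotic growth of their cohomology lengths by dévissage in the derived category of the Raynaud ring, using Ekedahl's diagonal $t$-structure. In mixed characteristic he then adds up lengths along the $r$ divisors $\varphi^{-j}(\xi)$, compares minors, and lets $r\to\infty$.

### What is new

1. **An exact formula replaces the dévissage.** The number $w_a^n$ is the index of one operator on $H^n(X,W\Omega^{<a})$. It is read off from the $E_2$-page of the slope spectral sequence (Proposition 2). No derived category of Raynaud modules, diagonal $t$-structure or case analysis of elementary modules is needed.

2. **An Euler characteristic replaces the limit in Theorem A.** We truncate two free complexes at their saturated boundaries. This exhibits the left side of (2) as a sum of two nonnegative indices. The $r$-Nygaard filtrations, the divisors $\varphi^{-j}(\xi)$ for $j\neq0$, the estimates on minors and the limit all disappear. The inequalities (2) appear to be new.

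We use one standard result that Yang's proofs of these two theorems do not invoke: vector bundles on the punctured spectrum of $A_{\inf}$ are free.

Several ideas are borrowed. The use of the Nygaard filtration to compare $w_a^n$ with $s_a^n$ is Yang's. Lemma 3 is a variant of his computation for $r=1$, and §5 deduces Theorem B from Proposition 2 by his semicontinuity argument. The exact sequence (4) is an elementary form of the relation between the Nygaard and Hodge–Witt filtrations; compare [An, Zh]. The alternating sum of Proposition 2 over all degrees is the Euler characteristic formula of Crew and Milne [Cr, Mi].

## 2. Standard inputs

We write $\ell$ for length and $\chi=\sum_q(-1)^q\ell(H^q)$. Since $w_a^n=s_a^n=0$ for $a\le0$, **we fix $a\ge1$.**

**(I) The slope spectral sequence** ([Il], [IR, Chapter II]; summarized in [MR, §1]). Let $X/k$ be smooth and proper. The sheaf $W\Omega^i=\varprojlim W_m\Omega^i$ has no higher cohomology on affines, and $p$ and $V$ are injective on it.

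The spectral sequence $E_1^{ij}=H^j(X,W\Omega^i)\Rightarrow H^{i+j}_{\rm cris}(X/W)$ has the following properties.

- It degenerates at $E_1$ after inverting $p$. The space $E_1^{ij}[1/p]$, with $\Phi=p^iF$, is the part of crystalline cohomology with slopes in $[i,i+1)$.
- Each $E_2^{ij}$ is finitely generated over $W$.
- Put $Z^{ij}=\{x\in E_1^{ij}:dV^rx=0\text{ for all }r\ge0\}$ and $D^{ij}=E_1^{ij}/Z^{ij}$. Then $D^{ij}$ is killed by a power of $p$, and $V$ is injective on it with cokernel of finite length. By definition, this length is $T^{i,j}$.

**(II) The Nygaard filtration** ([BS, Theorems 1.8 and 1.16, §15], [BL, §5.1]). Let $(A,\xi)$ be either $(A_{\inf},\,p-[p^\flat])$, or $(W(B),p)$ with $B$ a perfect $\mathbb F_p$-algebra. Let $\varphi$ be the Frobenius automorphism of $A$, and let $X$ be a smooth proper $p$-adic formal scheme over $A/\xi$.

Prismatic cohomology $\Delta=R\Gamma_\Delta(X/A)$ is a perfect complex. Its reduction is $\Delta/\xi=R\Gamma(X,\overline\Delta)$, where $\mathcal H^i(\overline\Delta)\cong\Omega^i_X$. There is a decreasing filtration $\mathrm{Fil}^\bullet$ with $\mathrm{Fil}^0=\varphi^*\Delta$, and Frobenius is a filtered map $\mathrm{Fil}^b\to\xi^b\Delta$. This map is an isomorphism for $b\ge\dim X$. On $\mathrm{gr}^b$ it is the natural map
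$$R\Gamma(X,\tau_{\le b}\overline\Delta)\to R\Gamma(X,\overline\Delta).$$
The complexes $\Delta$ and $R\Gamma(X,\Omega^i)$ are perfect and commute with base change. Hence the same holds for each $\mathrm{Fil}^b$.

Put $K=\mathrm{Fil}^0$ and $N=\mathrm{Fil}^a$. There are two maps
$$\iota,\ \psi:\ N\to K.$$
The map $\iota$ is the canonical one. It is $A$-linear and becomes an isomorphism after inverting $\xi$. The map $\psi$ is the divided Frobenius $N\to\xi^a\Delta\cong\Delta$, followed by the $\varphi$-linear isomorphism $\Delta\to\varphi^*\Delta$. We represent $N$ and $K$ by bounded complexes of finite projective modules, and $\iota$ and $\psi$ by chain maps.

For $A=W$, these data have their classical description ([BMS2, §8], [BL, §5.3]). Put
$$\mathbf V=p^{a-1-i}V\quad\text{on }W\Omega^i\qquad(i<a).$$
Let $\mathcal N\subset W\Omega^\bullet$ be the subcomplex with terms $\mathbf VW\Omega^i$ for $i<a$ and $W\Omega^i$ for $i\ge a$. Then, in the derived category, $K=R\Gamma(X,W\Omega^\bullet)$ and $N=R\Gamma(X,\mathcal N)$. The map $\iota$ is the inclusion, and $\psi=\Phi/p^a$. Note that $\Phi\mathbf V=p^a$, so $\psi\mathbf V=1$.

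**(III) Rational freeness** ([BMS1, Theorems 1.7 and 1.8], [BS, §17]). For $\mathfrak X$ as in Theorem A, the modules $H^q(K)[1/p]$ and $H^q(\Delta)[1/p]$ are free over $A_{\inf}[1/p]$ of rank $\sum_ih^{i,q-i}(X_\eta)$.

**(IV) Kedlaya's lemma** ([Ke, Theorem 2.7], [BMS1, Lemma 4.6]). Let $U$ be $\operatorname{Spec}A_{\inf}$ minus its closed point. Then $H^0(U,\mathcal O)=A_{\inf}$, and every vector bundle on $U$ is free.

## 3. The index formula

Let $E$ be a $W$-module with a $\sigma^{-1}$-linear endomorphism $t$. Call $E$ *Fredholm* if the kernel $E[t]$ and the cokernel $E/tE$ have finite length. In that case put
$$\operatorname{ind}E=\ell(E/tE)-\ell(E[t]).$$
The following facts are immediate from the snake lemma and elementary divisors.

- If two terms of a short exact sequence are Fredholm, so is the third, and the index is additive.
- Modules of finite length have index $0$.
- The index of $t^r$ is $r$ times the index of $t$.
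- If $E$ is finitely generated over $W$ and $t$ is bijective on $E[1/p]$, then $\operatorname{ind}E=v_p(\det t)$, computed on $E[1/p]$.

Let $\Lambda=W_\sigma[[t]]$ be the skew power series ring with $ct=t\sigma(c)$. It is left noetherian, because it is $t$-adically complete and its graded ring $W_\sigma[t]$ is left noetherian.

**Lemma 1.** (a) *Let $E$ be a finitely generated $\Lambda$-module with $\ell(E/tE)<\infty$. Then the $t$-power torsion of $E$ has finite length, $E$ is Fredholm, and $\operatorname{ind}E\ge0$.*

(b) *Let $Q$ be a bounded complex of finite free $\Lambda$-modules such that $Q/tQ$ has cohomology of finite length. Then (a) applies to each $H^q(Q)$, and*
$$\sum_q(-1)^q\operatorname{ind}H^q(Q)=\chi(Q/tQ).$$

*Proof.* (a) By noetherianity, the $t$-power torsion $E_0$ is killed by a single power of $t$. Since $t$ is injective on $E/E_0$, the module $E_0/tE_0$ embeds in $E/tE$. So $E_0$ has finite length. Therefore $\operatorname{ind}E=\operatorname{ind}(E/E_0)$, which is the length of a cokernel.

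(b) The long exact sequence for multiplication by $t^r$ gives
$$\ell\,H^q(Q/t^rQ)=\ell\bigl(H^q(Q)/t^r\bigr)+\ell\bigl(H^{q+1}(Q)[t^r]\bigr).\tag{3}$$
Both claims follow from the case $r=1$. ∎

For a $W$-module $L$, let $L[[t]]$ be the $\Lambda$-module of series $\sum_{j\ge0}t^jx_j$, where $c\cdot t^jx=t^j\sigma^j(c)x$. This is an exact functor of $L$. Suppose that $\iota,\psi:N\to K$ are maps of $W$-complexes, with $\iota$ linear and $\psi$ $\sigma$-linear. Then $\iota-t\psi$ is $\Lambda$-linear, and we put
$$Q(N,K)=\operatorname{cone}\bigl(\iota-t\psi:\ N[[t]]\to K[[t]]\bigr).$$
Its term in degree $q$ is $(K^q\oplus N^{q+1})[[t]]$, and its reduction modulo $t$ is $\operatorname{cone}(\iota)$.

**Proposition 2.** *Let $X/k$ be smooth and proper, and put $Q=Q(N,K)$ with $N,K$ as in (II). Then $H^n(Q)\cong H^n(X,W\Omega^{<a})$, with $t$ acting as $\mathbf V$, and*
$$\operatorname{ind}H^n(Q)=w_a^n(X).$$

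*Proof.* **The isomorphism.** Since $Vd=p\,dV$, the operator $\mathbf V$ is an endomorphism of the complex $W\Omega^{<a}$. The cohomology of $Q$ depends only on $(N,K,\iota,\psi)$ in the derived category. We may therefore compute it with the Čech complexes of a finite affine cover. It suffices to show that, for each affine open $Y\subset X$, the sequence
$$0\to\mathcal N(Y)[[t]]\xrightarrow{\ \iota-t\psi\ }W\Omega^\bullet(Y)[[t]]\xrightarrow{\ \varepsilon\ }W\Omega^{<a}(Y)\to0\tag{4}$$
is exact. Here $\varepsilon(\sum t^jy_j)=\sum\mathbf V^jy_j$ in degrees below $a$. The sum converges because $V^mW\Omega^i$ maps to zero in $W_m\Omega^i$.

In degrees $i\ge a$, the first map is $1-t\psi$, which is bijective.

In degrees $i<a$, identify $W\Omega^i$ with $\mathcal N^i$ by $\mathbf V$. The first map becomes $\mathbf V-t$, which is injective because $\mathbf V$ is. Clearly $\varepsilon$ is surjective and $\varepsilon\circ(\mathbf V-t)=0$. Finally, if $\varepsilon(\sum t^jy_j)=0$, then
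$$\sum t^jy_j=(\mathbf V-t)\sum t^jx_j,\qquad\text{where } x_j=-\sum_{m\ge0}\mathbf V^my_{j+1+m}.$$

**The index.** Let ${}'E$ be the spectral sequence of $W\Omega^{<a}$, so that ${}'E_1^{ij}=E_1^{ij}$ for $i<a$ and ${}'E_1^{ij}=0$ otherwise. It is $\mathbf V$-equivariant. It degenerates at $E_1$ after inverting $p$, because the map $E\to{}'E$ is surjective on the first page. Put
$$\nu^{ij}=\sum_{i\le\lambda<i+1}(a-\lambda)\,m_\lambda^{i+j}.$$
This is $v_p(\det\mathbf V)$ on $E_1^{ij}[1/p]$, since $\mathbf V=p^a\Phi^{-1}$ there.

For $i\le a-2$, the module ${}'E_2^{ij}=E_2^{ij}$ is finitely generated over $W$. So its index is $\nu^{ij}$.

For $i=a-1$ we have $\mathbf V=V$, and there is a $V$-equivariant exact sequence
$$0\to Z^{ij}/dE_1^{i-1,j}\to{}'E_2^{ij}\to D^{ij}\to0.$$
The left term lies in $E_2^{ij}$, so it is finitely generated. After inverting $p$ it equals $E_1^{ij}[1/p]$, so its index is $\nu^{ij}$. The right term has index $T^{a-1,j}$.

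A nonzero differential $d_r$ with $r\ge2$ starts in a column $i\le a-3$. Its image is therefore finitely generated and torsion, hence of finite length. So the indices do not change after the second page. Adding along $i+j=n$ gives
$$\operatorname{ind}H^n(Q)=\sum_{i<a}\nu^{i,n-i}+T^{a-1,n-a+1},$$
which is $w^n_a(X)$ by (1). ∎

## 4. Proof of Theorem A

Let $A=A_{\inf}$. It is a local domain, separated for the $p$-adic and $\xi$-adic topologies. The quotients $A/p=\mathcal O_C^\flat$ and $A/\xi=\mathcal O_C$ are valuation rings of rank one. Hence $A_{(p)}$ and $R:=A_{(\xi)}$ are discrete valuation rings, and
$$U=\operatorname{Spec}A[1/p\xi]\ \cup\ \{(p),(\xi)\}.$$
The residue map $A\to W$ commutes with Frobenius and sends $\xi$ to $p$. Subscripts $R$ and $W$ denote base change.

Let $N$ and $K$ be the bounded finite free complexes attached to $\mathfrak X$ in (II). Write $h^{i,j}$ and $s^q_a$ for the invariants of $X_\eta$, and $w^q_a$ for those of $X_k$.

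**Lemma 3.** *The map $\iota:H^q(N_R)\to H^q(K_R)$ is an injection of free $R$-modules. Its cokernel has length $s_a^q$.*

*Proof.* On $A/\xi$-modules, base change to $R$ is inversion of $p$. Consider the exact sequence
$$H^q(\mathfrak X,\tau_{\le b}\overline\Delta)[1/p]\to H^q(\Delta_R/\xi)\to H^q(\mathfrak X,\tau_{>b}\overline\Delta)[1/p].$$
The outer terms have $C$-dimensions at most $\sum_{i\le b}h^{i,q-i}$ and $\sum_{i>b}h^{i,q-i}$. By (III), the dimension of the middle term is the sum of these two bounds. So $H^q(\mathrm{gr}^b_R)$ has dimension $\sum_{i\le b}h^{i,q-i}$, and the right vertical map below is injective:
$$\begin{array}{ccccc}
H^q(\mathrm{Fil}^{b+1}_R)&\to&H^q(\mathrm{Fil}^b_R)&\to&H^q(\mathrm{gr}^b_R)\\
\downarrow&&\downarrow&&\downarrow\\
H^q(\xi^{b+1}\Delta_R)&\hookrightarrow&H^q(\xi^b\Delta_R)&\to&H^q(\Delta_R/\xi).
\end{array}$$
The rows are exact, and the lower left map is injective by (III). Thus the middle vertical map is injective if the left one is. It is bijective for large $b$, so it is injective for all $b\geq 0$.

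All the $H^q(\mathrm{Fil}^b_R)$ therefore embed compatibly in the free module $H^q(\Delta_R)$. So they are free, and the top rows are short exact. The required length is $\sum_{b<a}\sum_{i\le b}h^{i,q-i}=s_a^q$. ∎

**Lemma 4.** (a) *If $L$ is a direct summand of $A[1/p\xi]^m$, then $L\cap A^m$ is a finite free $A$-module.*

(b) *If $P$ is a bounded complex of finite free $A$-modules and $P[1/\xi]$ is acyclic, then $\chi(P_W)=\chi(P_R)$.*

*Proof.* (a) The summand $L$ is a point of a Grassmannian over $A[1/p\xi]$. By the valuative criterion it extends over $(p)$ and $(\xi)$, giving a subbundle of $\mathcal O_U^m$. The module of global sections of this subbundle is $L\cap A^m$. Apply (IV).

(b) Choose bases. The acyclic based complex $P[1/\xi]$ has a determinant $\delta\in A[1/\xi]^\times$ [KM]. It commutes with base change, and over a discrete valuation ring its valuation is the Euler characteristic. Since $\xi$ is a prime element, $\delta=u\xi^e$ with $u\in A^\times$. Since $\xi$ is a uniformizer of $R$ and maps to a uniformizer of $W$, both sides equal $e$. ∎

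### The truncation

Fix $n$. Define a subcomplex $K'\subset K$ by
$$K'=\bigl(\cdots\to K^{n-1}\to K^n\to K'^{\,n+1}\to0\bigr),$$
$$K'^{\,n+1}=\{x\in K^{n+1}:cx\in dK^n\text{ for some nonzero }c\in A\}.$$
Define $N'\subset N$ in the same way. Both $\iota$ and $\psi$ map $N'$ into $K'$. By construction,
$$H^q(K')=H^q(K)\quad(q\le n),\qquad H^{n+1}(K')=H^{n+1}(K)_{\rm tors},\tag{5}$$
and likewise for $N'$.

Over $A[1/p\xi]$, the complexes $K$ and $N$ have free cohomology by (III), so their boundaries are direct summands. In particular, $K'^{\,n+1}=K^{n+1}\cap dK^n[1/p\xi]$, and this module is finite free by Lemma 4(a).

The map $K'^{\,n+1}_W\to K^{n+1}_W$ is split injective after inverting $p$. Its source is free, so it is injective. The same holds for $N$. Thus **$K'$ and $N'$ are finite free complexes, and they remain subcomplexes of $K$ and $N$ after base change to $W$.**

Put $P=\operatorname{cone}(\iota:N'\to K')$. By (5), $P[1/\xi]$ is acyclic. By (5) and Lemma 3, $H^q(P_R)$ has length $s_a^q$ for $q\le n$ and vanishes for $q>n$. Lemma 4(b) gives
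$$\chi(P_W)=\sum_{q\le n}(-1)^qs_a^q.\tag{6}$$

### The inequality

Put $Q=Q(N_W,K_W)$ and $Q'=Q(N'_W,K'_W)$. Then $Q'$ is a subcomplex of $Q$. It equals $Q$ in degrees at most $n-1$, and it vanishes in degrees at least $n+2$. Hence
$$H^q(Q')=H^q(Q)\ \ (q<n),\qquad H^n(Q')\subset H^n(Q),\qquad H^q(Q')=0\ \ (q>n+1).$$

By base change and Proposition 2, $\operatorname{ind}H^q(Q)=w_a^q$. Since $Q'/tQ'=P_W$, Lemma 1(b) and (6) give
$$\sum_{q\le n}(-1)^{n-q}s_a^q=\sum_{q<n}(-1)^{n-q}w_a^q+\operatorname{ind}H^n(Q')-\operatorname{ind}H^{n+1}(Q').$$
Equivalently,
$$\sum_{q\le n}(-1)^{n-q}(w_a^q-s_a^q)=\operatorname{ind}\bigl(H^n(Q)/H^n(Q')\bigr)+\operatorname{ind}H^{n+1}(Q').$$
Both terms on the right are nonnegative by Lemma 1(a). This proves (2).

Adding (2) for $n$ and for $n-1$ gives $w_a^n\ge s_a^n$ for every $a$. Hence $\mathrm{Hdg}_n(X_\eta)\ge\mathrm{HW}_n(X_k)$.

### The endpoints

Take $a\ge\dim X_k$. Then $\psi:N\to K$ is a quasi-isomorphism. By (5), so is $\psi:N'\to K'$, and hence so is its base change to $W$. The long exact sequence of the cone now gives
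$$\chi(P_W)=\sum_q(-1)^q\operatorname{ind}\bigl(\iota\psi^{-1}\text{ on }H^q(K'_W)\bigr).$$
The module $H^{n+1}(K'_W)$ has finite length and contributes $0$. For $q\le n$ we have $H^q(K'_W)=H^q_{\rm cris}(X_k/W)$, and $\iota\psi^{-1}=p^a\Phi^{-1}$ after inverting $p$. Comparing with (6) for $n$ and $n-1$ gives
$$s_a^n=\sum_\lambda(a-\lambda)\,m^n_\lambda\qquad\text{for all large }a.$$
So the Hodge polygon ends at $(b,e)=(\sum m^n_\lambda,\ \sum\lambda m^n_\lambda)$.

By (1), $w_a^n\ge\max(0,ab-e)$ for all $a$, with equality for $a\le0$ and for large $a$. So the Hodge–Witt polygon also runs from $(0,0)$ to $(b,e)$. ∎

## 5. Proof of Theorem B

Write $w(x)=w_a^n(X_{\bar x})$. The condition $\mathrm{HW}_n(X_{\bar x})\le P$ says that $w_a^n(X_{\bar x})\ge\sup_u(au-P(u))$ for every $a$. For closedness it therefore suffices to show that each set $\{x:w(x)\ge c\}$ is closed. This is local on $S$, and perfection is a homeomorphism. So we may assume that $S=\operatorname{Spec}B$ with $B$ perfect.

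Take $N$ and $K$ over $W(B)$ as in (II). Form $Q=Q(N,K)$ as in §3, with $W(B)$ in place of $W$. Then $Q_r=Q/t^rQ$ is a bounded complex of finite projective $W(B)$-modules. Its base change to $W_x=W(\overline{\kappa(x)})$ is $Q_x/t^rQ_x$, where $Q_x$ is the complex of Proposition 2 for $X_{\bar x}$.

Put $\ell_r(x)=\ell\,H^n(Q_x/t^rQ_x)$. By (3) and Proposition 2,
$$\ell_r(x)=r\,w(x)+\ell\bigl(H^n(Q_x)[t^r]\bigr)+\ell\bigl(H^{n+1}(Q_x)[t^r]\bigr).$$
The last two terms are nonnegative, and they are bounded in $r$ by Lemma 1. Hence $w(x)=\inf_r\ell_r(x)/r$, and
$$\{w\ge c\}=\bigcap_{r\ge1}\{\ell_r\ge rc\}.$$

It remains to show that $\{\ell_r\ge m\}$ is closed for each integer $m\ge1$. Let $G=\operatorname{coker}(Q_r^{n-1}\to Q_r^n)$. The complex $Q_r\otimes W_x$ is acyclic after inverting $p$. So its $H^n$ is the torsion submodule of $G\otimes W_x$, and the rank of $G\otimes W_x$ is the locally constant number
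$$g=\sum_{q\le n}(-1)^{n-q}\operatorname{rk}Q_r^q.$$
Thus the Fitting ideal $\operatorname{Fitt}_g(G)\subset W(B)$ generates $p^{\ell_r(x)}W_x$. So $\ell_r(x)\ge m$ if and only if the first $m$ Witt coordinates of every element of this ideal vanish at $x$. This is a closed condition.

Finally, return to a general base $S$. The formula $w=\inf_r\ell_r/r$ shows that $w_a^n$ is unchanged by extensions of algebraically closed fields. Locally on $S$, the family descends to a smooth proper family over a finitely generated $\mathbb F_p$-algebra. Our locus is the preimage of the corresponding closed subset of that noetherian base. It is therefore the zero set of a finitely generated ideal. ∎
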